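\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Steadiness of regular rings]{Small modules and steadiness of von Neumann regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A ring is right steady if $\Hom(M,-)$ preserves direct sums only for finitely generated right modules $M$. We characterize the steady rings among the regular rings with primitive factors artinian, and among the regular rings whose ideals are countably generated. As an application, we prove that under the Proper Forcing Axiom a ring of the first class is steady exactly when no factor ring has an increasing $\omega_1$-chain of central idempotents. This last criterion is independent of ZFC, even for Boolean rings.
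\end{abstract}

\maketitle

\section{Introduction}

Finiteness conditions on a module $M$ can often be recognized from the colimits preserved by $\Hom(M,-)$. Preservation of direct unions, for example, means that $M$ is finitely generated. Bass \cite[p.~54]{Bass} noticed that preservation of direct sums is a strictly weaker property, and the modules which have it were first studied systematically by Rentschler \cite{Re}. They reappeared in the theory of representable equivalences of module categories \cite{CM}, \cite{CT}, where one needs to know over which rings they are finitely generated.

Let us fix the terminology. A module $M$ is \textsl{small} (or \textsl{dually slender}) if the image of every homomorphism from $M$ to a direct sum lies in a finite subsum. A ring is \textsl{right steady} if all its small right modules are finitely generated. The main problem about these notions is to decide steadiness from the structure of the ring; see \cite{EGT} and the surveys \cite{Z05}, \cite{Z09}.

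Right noetherian rings are right steady \cite{Re}, and so are countable commutative rings \cite{RTZ}. Much of the work on the problem concerns von Neumann regular rings, where both behaviours occur. Right semiartinian rings of countable Loewy length are right steady, whereas non-artinian simple regular rings are not \cite{EGT}. Abelian regular rings with countably generated ideals are steady \cite{ZT}. Necessary and sufficient conditions are known for commutative semiartinian rings \cite{RTZ}, for regular semiartinian rings with primitive factors artinian \cite{Z06}, and for continuous regular rings \cite{Z09}. In the two semiartinian cases the condition is that small ideals of factor rings are finitely generated. To our knowledge, no criterion was available for Boolean rings or for countable regular rings.

We solve the problem for all regular rings with primitive factors artinian, a class which contains the commutative regular rings, and for all regular rings with countably generated ideals. The problem for arbitrary rings, and for regular rings outside these two classes, is not settled here.

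In Section \ref{Sect-systems} we recall the basic facts, and we construct small modules from certain directed systems of ideals (Proposition \ref{system}).

In Section \ref{Sect-prime} we prove that every prime factor of a right steady regular ring has a nonzero socle. For rings with countably generated ideals this condition is also sufficient (Theorem \ref{main-countable}). The result is reminiscent of Glimm's dichotomy for separable $C^*$-algebras \cite{Gl}.

Section \ref{Sect-pfa} contains the main result, Theorem \ref{main}. A regular ring with primitive factors artinian is steady if and only if every locally compact, countably compact Hausdorff space which admits a continuous injection into its maximal spectrum is compact. We also express this condition in terms of two-sided ideals.

In Section \ref{Sect-chains} we compare this criterion with simpler ones. The criterion by small ideals extends from semiartinian rings to the rings with fewer than $2^{\aleph_1}$ maximal ideals (Theorem \ref{ideal-criterion}). Under the Proper Forcing Axiom it holds for all regular rings with primitive factors artinian, and it is enough to consider chains of central idempotents (Theorem \ref{PFA}). Under $\diamondsuit$ such chains do not suffice, and there is a non-steady Boolean ring which becomes steady in a ccc forcing extension.

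All rings are associative with a unit, and subrings share the unit. Modules are right modules and ideals are two-sided, unless we say otherwise. \textsl{Regular} means von Neumann regular.

\section{Small modules and systems of ideals}\label{Sect-systems}

A module is called \textsl{$\omega_1$-reducing} if each of its countable subsets lies in a finitely generated submodule. The union of a strictly increasing chain $(M_\alpha)_{\alpha<\omega_1}$ of finitely generated modules is $\omega_1$-reducing and is not finitely generated.

The first assertion of the next lemma is due to Bass and Rentschler \cite{Bass}, \cite{Re}, and the others are immediate from it.

\begin{lemma}\label{small}
A module is small if and only if it is not the union of a strictly increasing sequence $(M_k)_{k<\omega}$ of submodules. In particular:
\begin{enumerate}
\item factor modules of small modules are small;
\item a small module which is countably generated or semisimple is finitely generated;
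\item $\omega_1$-reducing modules are small.
\end{enumerate}
\end{lemma}

We will freely use the following properties of a regular ring $R$, which can be found in \cite[Chapters 1 and 2]{Go}. All $R$-modules are flat. A finitely generated submodule of a projective module is a direct summand. A finitely generated projective module is isomorphic to a finite direct sum of principal right ideals. Every ideal is an intersection of right primitive ideals.

For an arbitrary ring $R$ we denote by $\Max R$ the set of its maximal ideals. It carries the topology whose closed sets are $V(I)=\{x\in\Max R\mid I\subseteq x\}$, where $I$ is an ideal.

\begin{definition}
A nonempty downward directed set $\CI$ of ideals of $R$ is a \textsl{countably compact system} if it satisfies the following conditions:
\begin{enumerate}
\item[(S1)] if $J\subseteq I$ belong to $\CI$, then $I/J$ is generated by a central idempotent of $R/J$;
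\item[(S2)] every infinite subset of $\bigcup_{I\in\CI}V(I)$ has an infinite intersection with $V(I)$ for some $I\in\CI$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{system}
If a ring $R$ has a countably compact system $\CI$ without a least element, then $R$ is neither right nor left steady.
\end{proposition}

\begin{proof}
For $J\subseteq I$ in $\CI$, let $c_{I,J}$ be the central idempotent of $R/J$ whose annihilator is $I/J$. Then $r+I\mapsto c_{I,J}r$ is a monomorphism of bimodules $R/I\to R/J$. A central idempotent is determined by its annihilator, so these maps form a direct system. Let $M$ be its direct limit, and let $u_I\in M$ be the image of $1+I$. Thus $M$ is the directed union of the sub-bimodules $u_IR\cong R/I$.

If $M_R$ were finitely generated, we would have $M=u_IR$ for some $I$. Then $J=I$ for all $J\subseteq I$ in $\CI$, so $I$ would be the least element of $\CI$.

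In order to prove that $M_R$ is small, let $M$ be the union of an increasing sequence of submodules $M_k$. Put
\[
Z=\bigcup_{I\in\CI}V(I),\qquad \CI_k=\{I\in\CI\mid u_I\in M_k\},\qquad Z_k=\bigcup_{I\in\CI_k}V(I).
\]
Suppose that for every $k$ there exists $z_k\in Z\setminus Z_k$. Each $V(I)$, $I\in\CI$, contains $z_k$ for only finitely many $k$. Hence the set of all $z_k$ is infinite, and it violates (S2). Therefore we can fix $k$ such that $Z_k=Z$.

The sum $M'=\sum_{I\in\CI_k}u_IR\subseteq M_k$ is a sub-bimodule of $M$. So, for $J\in\CI$, the set $A=\{r\in R\mid u_Jr\in M'\}$ is an ideal containing $J$. Assume that $A$ lies in a maximal ideal $x$. Then $x\in Z=Z_k$, so $x$ contains some $I\in\CI_k$. Choose $L\in\CI$ with $L\subseteq I\cap J$, and let $c\in R$ represent $c_{I,L}$. The element $u_Jc$ is the image of $c_{J,L}c_{I,L}$, hence it belongs to $u_IR$. This gives $c\in A\subseteq x$. But $1-c\in I\subseteq x$, a contradiction.

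Thus $u_J\in M'$ for all $J\in\CI$, and $M_k=M$. The hypothesis is left-right symmetric, so the proof is complete.
\end{proof}

\section{Steadiness and prime factors}\label{Sect-prime}

We will build a long chain of cyclic modules by repeatedly embedding a countably generated module into a cyclic one. Such embeddings are also used for the non-steady rings of \cite{EGT}. Here we have to find a class of modules inside which the process can be continued. The first step of the proof is the argument of Fisher and Snider \cite{FS} for the primitivity of countable prime regular rings.

\begin{proposition}\label{thin}
Let $A$ be a countable prime regular ring with zero socle. Then there exists a strictly increasing chain $(N_\alpha)_{\alpha<\omega_1}$ of cyclic $A$-modules.
\end{proposition}

\begin{proof}
Let $T_0,T_1,\dots$ list the nonzero principal ideals of $A$. Put $e_0=1$. If $e_k$ is a nonzero idempotent, then $e_kT_ke_k$ is a nonzero ideal of the regular ring $e_kAe_k$, so it contains a nonzero idempotent $e_{k+1}$. The proper right ideals $(1-e_k)A$ form an increasing chain, hence they lie in a maximal right ideal $\fm$. The simple module $S=A/\fm$ is annihilated by no $e_k$, so it is faithful.

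Since the socle of $A$ is zero, $\fm$ is not a direct summand of $A$, so it is not finitely generated. It is therefore the union of a strictly increasing sequence of principal right ideals, each of them a direct summand of the next one. It follows that
\[
\fm=\bigoplus_{k<\omega}f_kA
\]
for some nonzero idempotents $f_k$.

Call a module \textsl{thin} if it is an epimorphic image of $fA$ for every nonzero idempotent $f\in A$. Thin modules are cyclic, and the zero module is thin.

\medskip
\noindent\textsl{Claim.} Let $N$ be a finitely generated module with a submodule $U$ such that $N/U\cong S$. If $U$ is the union of a chain of thin submodules, then $N$ is thin.

\medskip
Let $f$ be a nonzero idempotent. As $fA$ is not simple, $f=f'+f''$ with $f'$ and $f''$ nonzero orthogonal idempotents. Since $Sf'\neq0$, there exists $y'\in Nf'\setminus U$, and then $N=y'A+U$. The module $N$ is finitely generated, so $N=y'A+U'$ for a thin submodule $U'$. We can write $U'=y''A$ with $y''=y''f''$. The element $y=y'+y''$ satisfies $yf=y$, $yf'=y'$ and $yf''=y''$. Hence $N=yfA$, and the claim is proved.

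\medskip
Now we construct thin modules $N_\alpha$ by recursion, starting with $N_0=0$. Let $0<\alpha<\omega_1$ and $U=\bigcup_{\beta<\alpha}N_\beta$. There is a sequence $U_0\subseteq U_1\subseteq\dots$ of members of the chain, possibly constant, whose union is $U$. We choose an epimorphism $f_kA\to U_k$ for each $k$, and we obtain an epimorphism $\varphi:\fm\to U$.

Put $N_\alpha=A/\Ker\varphi$, and identify $U$ with $\fm/\Ker\varphi$. Then $N_\alpha/U\cong S$. So $N_\alpha$ properly contains $U$, and it is thin by the claim.
\end{proof}

\begin{theorem}\label{prime-factor}
Suppose that a ring $R$ has a regular subring $B$ such that some prime factor ring of $B$ has zero socle. Then there exists a strictly increasing $\omega_1$-chain of cyclic $R$-modules, and $R$ is neither right nor left steady.

In particular, every prime factor ring of a right steady regular ring has a nonzero socle.
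\end{theorem}

\begin{proof}
The existence of such a chain obviously passes from a factor ring to the ring itself. It also passes from a regular subring $A$ to any ring $C\supseteq A$. Indeed, $C$ and $C/A$ are flat left $A$-modules. Hence $-\otimes_AC$ is exact, and the canonical map $N\to N\otimes_AC$ is injective for every $A$-module $N$. This functor therefore carries a strictly increasing chain of cyclic $A$-modules to a strictly increasing chain of cyclic $C$-modules.

Let $C$ be a prime factor ring of $B$ with zero socle. By closing under witnesses countably many times, we find a countable subring $A\subseteq C$ such that:
\begin{enumerate}
\item[(i)] $a\in aAa$ for all $a\in A$;
\item[(ii)] $aAb\neq0$ for all nonzero $a,b\in A$;
\item[(iii)] every nonzero idempotent of $A$ is a sum of two nonzero orthogonal idempotents of $A$.
\end{enumerate}
Then Proposition \ref{thin} applies to $A$, and we transfer the chain successively to $C$, to $B$ and to $R$. So $R$ is not right steady. The left and right socles of a prime ring coincide, hence the same proof works on the left.
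\end{proof}

For the converse we use a maximality argument of the kind applied in \cite{ZT} and \cite{RTZ} to rings with countably generated ideals.

\begin{theorem}\label{main-countable}
Let $R$ be a regular ring in which every ideal is countably generated as a two-sided ideal. The following are equivalent:
\begin{enumerate}
\item $R$ is right steady;
\item $R$ is left steady;
\item there is no strictly increasing $\omega_1$-chain of cyclic $R$-modules;
\item every prime factor ring of $R$ has a nonzero socle.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3) follows from Lemma \ref{small}, and (3)$\Rightarrow$(4) from Theorem \ref{prime-factor}. Since (4) is left-right symmetric, it remains to prove (4)$\Rightarrow$(1).

Suppose that $M$ is small and not finitely generated. Let $\mathcal S$ be the set of all ideals $I$ such that $M/MI$ is not finitely generated. The union $I$ of a nonempty chain in $\mathcal S$ is countably generated, so it is the union of an increasing sequence $(I_k)$ of members of the chain. If $M=N+MI$ with $N$ finitely generated, then $M=N+MI_k$ for some $k$ because $M$ is small, and this is impossible. Hence $I\in\mathcal S$. By Zorn's lemma $\mathcal S$ has a maximal element $P$, and $P\ne R$.

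If $I$ and $J$ are ideals which properly contain $P$, then $M=N+MI=N+MJ$ for some finitely generated submodule $N$. It follows that $M=N+MIJ$, so $IJ\not\subseteq P$. Therefore $P$ is prime.

By (4) the socle $T/P$ of $R/P$ is nonzero, so $M=N+MT$ with $N$ finitely generated. Then $M/(N+MP)$ is semisimple and small, hence finitely generated. This contradicts $P\in\mathcal S$.
\end{proof}

\begin{corollary}
Let $R$ be a regular ring which is countable, or of countable dimension over a field. Then $R$ is right steady if and only if all its prime factor rings have nonzero socles.
\end{corollary}

\section{Regular rings with primitive factors artinian}\label{Sect-pfa}

\textsl{In this section and in the next one, $R$ is a regular ring all of whose right primitive factor rings are artinian, and $X=\Max R$.} The hypothesis is left-right symmetric, since it is equivalent to all prime factor rings being artinian \cite[Theorem 6.2]{Go}.

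Every ideal of $R$ is an intersection of members of $X$. The sets $D(a)=\{x\in X\mid a\notin x\}$, $a\in R$, form a base of $X$. They are quasi-compact: if $D(a)\subseteq\bigcup_iD(a_i)$, then $a$ lies in the ideal generated by the $a_i$, hence in the ideal generated by finitely many of them.

For a module $M$ and $x\in X$, the \textsl{fibre} $M_x=M/Mx$ is semisimple. We denote its length by $\ell_x(M)$, and we put $\supp M=\{x\in X\mid M_x\neq0\}$. The functor $M\mapsto M_x$ is exact because $R/x$ is flat. So $\ell_x$ is additive on exact sequences, and $\supp(aR)=D(a)$. A nonzero module has a simple subquotient, whose annihilator belongs to $X$. Hence
\begin{equation}\label{support}
\supp M=\emptyset\quad\text{if and only if}\quad M=0.
\end{equation}

The space $X$ need not be Hausdorff, so we divide it into strata. For $n\geq0$ put
\[
X_n=\{x\mid \ell_x(R)=n\},\qquad X_{\leq n}=\{x\mid \ell_x(R)\leq n\},\qquad J_n=\bigcap_{x\in X_{\leq n}}x.
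\]
In particular $X_0=\emptyset$ and $J_0=R$.

\begin{lemma}\label{strata}
The following statements are true for every $n\geq 1$:
\begin{enumerate}
\item $X_{\leq n}$ is closed in $X$, so $X_{\leq n}=V(J_n)$.
\item If $P$ is finitely generated and projective, then $x\mapsto\ell_x(P)$ is locally constant on $X_n$.
\item $X_n$ is Hausdorff. The sets $D(a)\cap X_n$, $a\in J_{n-1}$, are compact, and they form a base of $X_n$.
\item Every compact subset of $X_n$ is closed in $X$.
\item If $N$ is finitely generated and $\supp N\subseteq X_n$, then $\{x\mid\ell_x(N)\geq r\}$ is compact for every $r\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2). Let $P$ be finitely generated and projective, and suppose that $\ell_x(P)\geq r\geq1$. Choose $p\in P$ whose image generates a simple submodule of $P_x$. Then $pR$ is a direct summand of $P$ with $\ell_x(pR)=1$. Repeating this, we obtain $P=P_1\oplus\dots\oplus P_r\oplus P'$ with $x\in\supp P_i$ for all $i$.

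Each $\supp P_i$ is a finite union of sets $D(a)$, so it is open, and $\ell_y(P)\geq r$ on the intersection of these supports. Thus $x\mapsto\ell_x(P)$ is lower semicontinuous on $X$. For $P=R$ this gives (1). If $P\oplus Q\cong R^k$, then the lower semicontinuous functions $\ell_x(P)$ and $\ell_x(Q)$ have the constant sum $kn$ on $X_n$, and (2) follows.

(3) By (2), every set $D(a)\cap X_n$ is open and closed in $X_n$. These sets separate points, so $X_n$ is Hausdorff. If $a\in J_{n-1}$, then $D(a)\cap X_n=D(a)\cap X_{\leq n}$ is closed in $D(a)$, hence it is compact.

Let $x\in D(b)\cap X_n$. The prime ideal $x$ contains neither $J_{n-1}$ nor $RbR$. So there exists $a\in (J_{n-1}\cap RbR)\setminus x$, and then $x\in D(a)\subseteq D(b)$.

(4) Let $K\subseteq X_n$ be compact and $y\in X\setminus K$. For each $x\in K$ choose $b_x\in x$ with $1-b_x\in y$. The sets $X_n\setminus D(b_x)$ are open in $X_n$, so finitely many of them cover $K$. The product $b$ of the corresponding elements $b_x$ satisfies $y\in D(b)$ and $D(b)\cap K=\emptyset$.

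(5) All fibres of $N/NJ_{n-1}$ vanish: $N_x=0$ for $x\in X_{\leq n-1}$, and $x+J_{n-1}=R$ for all other $x$. By \eqref{support} we have $N=NJ_{n-1}$. Therefore $N\cong P/L$, where $P=\bigoplus_{i=1}^ka_iR$ and $a_i\in J_{n-1}$.

The number $\ell_x(N)$ is the minimum of the numbers $\ell_x(P/L')$, where $L'$ runs over the finitely generated submodules of $L$. All modules $P/L'$ are projective, so by (2) the set $\{x\mid\ell_x(N)\geq r\}$ is closed in $X_n$. It is contained in the compact set $\bigcup_i (D(a_i)\cap X_n)$.
\end{proof}

Smallness enters through the following observation.

\begin{lemma}\label{capture}
Let $M$ be a small module, $r\geq0$ an integer, and $A\subseteq X$ an infinite set such that $\ell_y(M)\geq r$ for all $y\in A$. Then $M$ has a finitely generated submodule $N$ such that $\ell_y(N)\geq r$ for infinitely many $y\in A$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $N$ be a submodule which works for $r-1$. If it does not work for $r$, then $\ell_y(N)=r-1$ for all $y$ in an infinite set $A'\subseteq A$, and $(M/N)_y\neq0$ for these $y$.

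All components of the canonical map $M\to\prod_{y\in A'}(M/N)_y$ are nonzero. Since $M$ is small, the image of this map is not contained in the direct sum. So some $m\in M$ has a nonzero image in $(M/N)_y$ for infinitely many $y\in A'$, and $N+mR$ has the required property.
\end{proof}

\begin{proposition}\label{space}
Let $M$ be a small $R$-module which is not finitely generated. Then there exist $n\geq1$, a locally compact, countably compact, non-compact Hausdorff space $Z$, and a continuous injection $Z\to X_n$.

If $M$ is $\omega_1$-reducing, then $Z$ can be chosen such that its countable subsets have compact closures.
\end{proposition}

\begin{proof}
We may replace $M$ by any of its factor modules which is not finitely generated.

\textsl{Step 1: we can assume that $\supp M\subseteq X_n$ for some $n$.}
Suppose that for every $n$ there is a finitely generated submodule $N_n$ with $M=N_n+MJ_n$. Every $x\in X$ contains some $J_n$, so $M=\sum_nN_n$ by \eqref{support}. Then $M$ is countably generated, which contradicts Lemma \ref{small}.

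Hence there is a least $n$ such that $M/MJ_n$ is not finitely generated, and $n\geq1$. Write $M=N+MJ_{n-1}$ with $N$ finitely generated, and replace $M$ by $M/(N+MJ_n)$. Now $MJ_n=0$ and $M=MJ_{n-1}$, so $\supp M\subseteq V(J_n)\setminus V(J_{n-1})=X_n$. In particular, Lemma \ref{strata}(5) applies to all finitely generated subquotients of $M$.

\textsl{Step 2: the function $x\mapsto\ell_x(M)$ is bounded.}
Its values are finite, because each $M_x$ is small and semisimple. If it is unbounded, there is a set $A_0=\{y_k\mid k<\omega\}$ of distinct points with $\ell_{y_k}(M)\geq k$. Using Lemma \ref{capture} we construct infinite sets $A_0\supseteq A_1\supseteq\dots$ and finitely generated submodules $N_r\subseteq M$ such that
\[
A_r\subseteq C_r=\{x\mid\ell_x(N_r)\geq r\}\qquad(r\geq1).
\]
The sets $C_r$ are compact subsets of the Hausdorff space $X_n$, and $C_1\cap\dots\cap C_r$ contains $A_r$. Hence they have a common point $x$. Then $\ell_x(M)$ is infinite, a contradiction.

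\textsl{Step 3: the space $Z$.}
Among the factor modules of $M$ which are not finitely generated we choose one for which the maximal length $d$ of a fibre is least, and we call it $M$ again. By \eqref{support}, $d\geq1$. Put
\[
Z=\{x\mid\ell_x(M)=d\},\qquad K_N=\{x\mid\ell_x(N)=d\},
\]
where $N$ runs over the finitely generated submodules of $M$. The sets $K_N$ are compact subsets of $X_n$, and $Z$ is their directed union. If $N\subseteq N'$, then
\[
K_{N'}\setminus K_N=K_{N'}\cap\supp(N'/N)
\]
is compact as well. So $K_N$ is open in $K_{N'}$.

Declare $U\subseteq Z$ to be open if $U\cap K_N$ is open in $K_N$ for every $N$. Then each $K_N$ is an open subspace of $Z$ which keeps its original topology, and the inclusion $Z\to X_n$ is continuous. Thus $Z$ is a locally compact Hausdorff space.

By Lemma \ref{capture}, every infinite subset of $Z$ has an infinite intersection with some $K_N$. Hence it has an accumulation point, and $Z$ is countably compact.

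If $Z$ were compact, then $Z=K_N$ for some $N$. All fibres of $M/N$ would then have length less than $d$. As $M/N$ is not finitely generated, this contradicts the choice of $d$.

Finally, if $M$ is $\omega_1$-reducing, then any countably many of the sets $K_N$ are contained in a single one. This proves the last assertion.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
The following are equivalent for a regular ring $R$ with primitive factors artinian:
\begin{enumerate}
\item $R$ is right steady;
\item $R$ is left steady;
\item every countably compact system of ideals of $R$ has a least element;
\item every locally compact, countably compact Hausdorff space which admits a continuous injection into $\Max R$ is compact.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3) is Proposition \ref{system}, and (4)$\Rightarrow$(1) follows from Proposition \ref{space}. Since (3) is left-right symmetric, it is enough to prove (3)$\Rightarrow$(4).

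Let $f:Z\to X$ be a continuous injection, where $Z$ is locally compact, countably compact, Hausdorff and not compact. The space $Z$ is the union of the closed sets $Z_n=f^{-1}(X_{\leq n})$. A countably compact $\sigma$-compact space is compact, so there is a least $n\geq1$ such that $Z_n$ is not compact. Let $U$ be an open neighbourhood of $Z_{n-1}$ with compact closure. Then $Z_n\setminus U$ is closed and not compact. Replacing $Z$ by this subspace, we can assume that $f(Z)\subseteq X_n$.

Compact subsets of $Z$ are mapped homeomorphically into $X_n$. By Lemma \ref{strata}(3) it follows that $Z$ has a base of compact open sets. For a compact open set $K\subseteq Z$ put $I_K=\bigcap_{z\in K}f(z)$. Then $V(I_K)=f(K)$ by Lemma \ref{strata}(4).

The set $\CI$ of all these ideals is downward directed. If $I_L\subseteq I_K$, then $K\subseteq L$, and the ideals $I_K$ and $I_{L\setminus K}$ are comaximal with intersection $I_L$. This proves (S1). Condition (S2) holds because every infinite subset of $Z$ has an accumulation point, and this point has a compact open neighbourhood. Since $Z$ is not compact, $\CI$ has no least element, so (3) fails.
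\end{proof}

Recall that a regular ring is \textsl{abelian} if all its idempotents are central. In this case $X=X_1$ is the Stone space of the Boolean algebra of idempotents.

\begin{corollary}
An abelian regular ring $R$ is steady if and only if the Boolean ring of its idempotents is steady. In this case every regular subring of $R$ is steady.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main}(4). If $R'$ is a regular subring, then Stone duality gives a continuous surjection $g:X\to\Max R'$. Suppose that $f:Z\to\Max R'$ violates (4). The space
\[
\{(z,x)\in Z\times X\mid f(z)=g(x)\}
\]
is closed in $Z\times X$, so it is locally compact and countably compact. It maps onto $Z$, so it is not compact, and its projection to $X$ is injective. Hence $R$ is not steady.
\end{proof}

\begin{remark}
Let $J$ be an ideal of a ring $S$ such that $MJ\neq M$ for all nonzero $S$-modules $M$. Then $M$ is finitely generated whenever $M/MJ$ is, so $S$ is right steady if and only if $S/J$ is. Theorems \ref{main-countable} and \ref{main} therefore also decide the right steadiness of $S$ whenever $S/J$ belongs to one of our two classes.
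\end{remark}

\section{Small ideals and chains of idempotents}\label{Sect-chains}

The topology of the space $Z$ in Theorem \ref{main} may be finer than the topology of its image. Small ideals of factor rings are obtained when the image is itself locally closed.

\begin{lemma}\label{idempotents}
Let $Y$ be a locally closed subset of $X_n$, and let $I=\bigcap_{y\in Y}y$.
\begin{enumerate}
\item For every compact open subset $K$ of $Y$ there is a unique central idempotent $c_K\in R/I$ which is $1$ modulo the points of $K$ and $0$ modulo the other points of $Y$.
\item If $Y$ is countably compact and not compact, then the ideal of $R/I$ generated by all $c_K$ is a small right module which is not finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $Y$ is locally closed in $X$, so it is open in its closure $V(I)$. By Lemma \ref{strata}(4), $K$ and $V(I)\setminus K$ are disjoint closed subsets of $X$. The corresponding ideals are comaximal, and their intersection is $I$. Now apply the Chinese Remainder Theorem.

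(2) We have $c_K(R/I)\cong R/I_K$, where $I_K=\bigcap_{y\in K}y$. As in the proof of Theorem \ref{main}, the ideals $I_K$ form a countably compact system without a least element. The ideal in question is the module associated to this system in the proof of Proposition \ref{system}.
\end{proof}

We denote by $T_n=X_n\cup\{\infty\}$ the one-point compactification of $X_n$, where $\infty$ is isolated if $X_n$ is compact. Let $f:Z\to X_n$ be as in Proposition \ref{space}. For a closed non-compact subspace $Z'\subseteq Z$ put
\[
\partial Z'=\bigcap_K\overline{f(Z'\setminus K)}\subseteq T_n,
\]
where $K$ runs over the compact open subsets of $Z$. This is a nonempty compact set. It does not change when a compact open subset of $Z$ is removed from $Z'$. Since $f$ is injective, for a given $x\in\partial Z'$ we can arrange by such a removal that
\begin{equation}\label{boundary}
x\in\overline{f(Z')}\setminus f(Z').
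\end{equation}

The semiartinian case of the following theorem is the criterion of \cite{Z06}; see \cite{RTZ} for commutative rings.

\begin{theorem}\label{ideal-criterion}
Suppose that $R$ is semiartinian, or that it has fewer than $2^{\aleph_1}$ maximal ideals. The following are equivalent:
\begin{enumerate}
\item $R$ is steady;
\item every ideal of a factor ring of $R$ which is small as a right module is finitely generated as a right module.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (2)$\Rightarrow$(1) needs a proof. Suppose that $R$ is not steady, and take $f:Z\to X_n$ as in Proposition \ref{space}.

We first show that some point $x\in\partial Z$ is a $G_\delta$-point of $\partial Z$. If $|X|<2^{\aleph_1}$, we use the \v Cech--Posp\'\i\v sil theorem: a nonempty compact Hausdorff space without $G_\delta$-points has at least $2^{\aleph_1}$ points \cite[3.12.11]{En}. If $R$ is semiartinian, then every nonzero factor ring $R/I$ has a minimal right ideal, and the support of this right ideal is an isolated point of $V(I)$. So $X$ and $T_n$ are scattered, and $\partial Z$ has an isolated point.

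Choose closed neighbourhoods $U_0\supseteq U_1\supseteq\dots$ of $x$ in $T_n$ with $\partial Z\cap\bigcap_kU_k=\{x\}$, and put $Z'=\bigcap_kf^{-1}(U_k)$. For every compact open $K\subseteq Z$ the closed sets $f^{-1}(U_k)\setminus K$ are nonempty. By countable compactness $Z'\setminus K$ is nonempty. Thus $Z'$ is not compact, and $\partial Z'=\{x\}$. We may assume that \eqref{boundary} holds.

Let $Y=f(Z')$. If $y\neq x$ lies in the closure of $Y$, then $y\notin\overline{f(Z'\setminus K)}$ for some $K$, so $y\in f(Z'\cap K)\subseteq Y$. Hence $Y$ is closed in $T_n\setminus\{x\}$, and in particular it is locally closed in $X_n$. It is countably compact, and by \eqref{boundary} it is not compact. Lemma \ref{idempotents}(2) shows that (2) fails.
\end{proof}

A space has \textsl{countable tightness} if every point in the closure of a set $A$ lies in the closure of a countable subset of $A$. By a theorem of Arhangel'ski\u\i\ \cite{Ar}, a compact Hausdorff space of uncountable tightness contains a \textsl{free sequence} $(t_\alpha)_{\alpha<\omega_1}$. This means that $\{t_\beta\mid\beta<\alpha\}$ and $\{t_\beta\mid\beta\geq\alpha\}$ have disjoint closures for every $\alpha<\omega_1$.

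\begin{proposition}\label{tightness}
The following are equivalent:
\begin{enumerate}
\item some factor ring of $R$ contains a strictly increasing $\omega_1$-chain of central idempotents;
\item there exists an $\omega_1$-reducing $R$-module which is not finitely generated;
\item some $T_n$ has uncountable tightness.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2) Take the ideal generated by the chain.

(2)$\Rightarrow$(3) Let $f:Z\to X_n$ be given by the last assertion of Proposition \ref{space}, and choose $Z'$ and $x$ as in \eqref{boundary}. Every countable subset of $f(Z')$ lies in a compact subset of $f(Z')$, so its closure does not contain $x$.

(3)$\Rightarrow$(1) Let $(t_\alpha)_{\alpha<\omega_1}$ be a free sequence in $T_n$. If $\infty$ lies in the closure of a proper initial segment, we discard that segment. Then the sets $K_\alpha=\overline{\{t_\beta\mid\beta<\alpha\}}$ form a strictly increasing chain of compact subsets of $X_n$. They are open in the closure $F$ of the whole sequence. Now apply Lemma \ref{idempotents}(1) to $Y=F\cap X_n$.
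\end{proof}

Balogh \cite{Ba} proved that the Proper Forcing Axiom implies the following statement, and its consistency requires no large cardinals \cite{Dow}:
\begin{enumerate}
\item[(B)] in a compact Hausdorff space of countable tightness, every sequentially closed subset is closed.
\end{enumerate}
As usual, $\fp$ denotes the least size of a filter base of infinite subsets of $\omega$ which has no infinite pseudo-intersection.

\begin{theorem}\label{PFA}
Assume that {\rm (B)} holds, or that $|R|<\fp$. Then $R$ is steady if and only if no factor ring of $R$ contains a strictly increasing $\omega_1$-chain of central idempotents.
\end{theorem}

\begin{proof}
In view of Proposition \ref{tightness}, it is enough to prove that some $T_n$ has uncountable tightness if $R$ is not steady. Take $f:Z\to X_n$ as in Proposition \ref{space}, and $Z'$ and $x$ as in \eqref{boundary}. The set $f(Z')$ is countably compact, so it is sequentially closed in the Hausdorff space $T_n$. It is not closed. Under (B) the proof is complete.

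Let $|R|<\fp$, and suppose that $x$ lies in the closure of a countable set $A\subseteq f(Z')$. By Lemma \ref{strata}(3), $x$ has a neighbourhood base of size less than $\fp$ in $T_n$. The traces of its members on $A$ are infinite, so they have an infinite pseudo-intersection. This is a sequence in $f(Z')$ which converges to $x$, a contradiction.
\end{proof}

The additional hypothesis cannot be omitted.

\begin{example}\label{Ostaszewski}
Assume $\diamondsuit$. There exists a non-steady Boolean ring $B$ of cardinality $\aleph_1$ over which every $\omega_1$-reducing module is finitely generated. Moreover, $B$ is steady in a ccc forcing extension.
\end{example}

\begin{proof}
Ostaszewski \cite{Os} constructed from $\diamondsuit$ a zero-dimensional, locally compact, countably compact, non-compact Hausdorff space $O$ which is hereditarily separable. Let $B$ be the ring of clopen subsets of its one-point compactification $O^+$. Then $\Max B=O^+$, and by Lemma \ref{idempotents}(2) the compact open subsets of $O$ form a small ideal which is not finitely generated. In particular $B$ is uncountable. Since $O^+$ is separable, $|B|\leq2^{\aleph_0}=\aleph_1$.

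A hereditarily separable space has countable tightness. So all three conditions of Proposition \ref{tightness} fail for $B$, and the first assertion is proved.

Call a sequence $(b_\alpha)_{\alpha<\omega_1}$ in a Boolean ring \textsl{free} if
\[
w(F,G)=\prod_{\alpha\in F}(1-b_\alpha)\prod_{\beta\in G}b_\beta\neq0
\]
for all nonempty finite sets $F,G\subseteq\omega_1$ with $\max F<\min G$. Any lifting of a strictly increasing chain from a factor ring is free.

Conversely, let $(b_\alpha)$ be free, and let $I$ be generated by all $b_\gamma(1-b_\delta)$ with $\gamma<\delta$. Let $\alpha<\beta$, and let $H$ be a finite set containing $\alpha$ and $\beta$. Put $F=H\cap[0,\alpha]$ and $G=H\setminus F$. The nonzero element $w(F,G)$ lies below $b_\beta(1-b_\alpha)$, and it annihilates all generators of $I$ with indices in $H$. Hence $b_\beta(1-b_\alpha)\notin I$, and $(b_\alpha+I)$ is a strictly increasing chain. So condition (1) of Proposition \ref{tightness} is equivalent to the existence of a free sequence in the ring, and $B$ has none.

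Let $\mathbb P$ be the usual finite support iteration of $\sigma$-centered posets which forces $\fp>\aleph_1$; see \cite{Bell}. It has precaliber $\aleph_1$, that is, every $\omega_1$-sequence of conditions has an uncountable centered subsequence. Suppose that a condition $p$ forces that $(\dot b_\alpha)_{\alpha<\omega_1}$ is a free sequence in $B$. Choose $p_\alpha\leq p$ and $b_\alpha\in B$ such that $p_\alpha$ forces $\dot b_\alpha=b_\alpha$. If $E\subseteq\omega_1$ is uncountable and $\{p_\alpha\mid\alpha\in E\}$ is centered, then $(b_\alpha)_{\alpha\in E}$ is a free sequence in the ground model, which is impossible.

So in the extension $B$ has no free sequence and $|B|<\fp$. It is steady there by Theorem \ref{PFA}.
\end{proof}

We collect the results of this section in one statement.

\begin{corollary}
For a regular ring $R$ with primitive factors artinian consider the properties:
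\begin{enumerate}
\item[(S)] $R$ is steady;
\item[(I)] no factor ring of $R$ has an ideal which is small and not finitely generated as a right module;
\item[(C)] no factor ring of $R$ has a strictly increasing $\omega_1$-chain of central idempotents.
\end{enumerate}
Then {\rm (S)}$\Rightarrow${\rm (I)}$\Rightarrow${\rm (C)}, and:
\begin{enumerate}
\item if $R$ is semiartinian or has fewer than $2^{\aleph_1}$ maximal ideals, then {\rm (S)}$\Leftrightarrow${\rm (I)};
\item if the Proper Forcing Axiom holds, or if $|R|<\fp$, then the three properties are equivalent;
\item the assertion that {\rm (S)}$\Leftrightarrow${\rm (C)} for all such rings is independent of ZFC, and so is its restriction to Boolean rings.
\end{enumerate}
\end{corollary}

\begin{proof}
The two implications follow from Lemma \ref{small}. Statement (1) is Theorem \ref{ideal-criterion}, and (2) follows from Theorem \ref{PFA}. For (3), combine Theorem \ref{PFA} and the consistency of (B) with Example \ref{Ostaszewski}.
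\end{proof}

\begin{remark}
We do not know whether (I)$\Rightarrow$(S) is provable in ZFC. By the corollary, a counterexample would have at least $2^{\aleph_1}$ maximal ideals, and it could not exist under (B).
\end{remark}

\end{document}
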